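\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Split coverings of $p$-adic curves and a question of Ihara}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ihara asked whether a three-point Galois covering over a $p$-adic field
of absolute ramification index less than $p-1$ has good reduction
as soon as one rational point splits completely in it.
We show that the answer is negative for every odd prime $p$,
even over an absolutely unramified field
and with all ramification indices prime to $p$.
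It is also negative for \'etale coverings of
proper curves with good reduction.
In fact, every curve which has a model over a number field unramified at $p$
and a rational point is dominated by such a split covering.
\end{abstract}

\section*{Introduction}
Let $p$ be an odd prime number, and
let $k$ be an algebraic closure of $\mathbb{F}_p$.
We write $K$ for the fraction field of the ring
$\mathcal{O}_K =W(k)$ of Witt vectors.
Let $X$ be the generic fiber of a smooth proper curve
$\mathcal{X}$ over $\mathcal{O}_K$, and let $P \in X(K)$.
If an \'etale covering of $X$ extends to an \'etale covering of
$\mathcal{X}$, then its fiber at $P$ consists of $K$-rational points.
In other words, the specialization map induces a surjection
\begin{equation}\label{spec}
 \pi_1 (X)/N_P \longrightarrow \pi_1 (\mathcal{X}_k), \tag{$*$}
\end{equation}
where $N_P$ is the closed normal subgroup generated by
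the decomposition group of $P$.
If \eqref{spec} were bijective,
the fundamental group in characteristic $p$ would be
the largest quotient of the geometric fundamental group
in characteristic zero on which the inertia group acts trivially.

Ihara raised a question of this kind in \cite{Ih}.
We take its formulation from \cite[Section 1]{Ob},
where it is also reported that Ihara expected a positive answer.
Let $G$ be a finite group.
Consider a $G$-Galois covering of $\mathbb{P}^1$,
unramified outside $\{0,1,\infty\}$,
over an extension of $K$ of degree $e<p-1$.
Assume that a rational point of
$\mathbb{P}^1 \setminus \{0,1,\infty\}$ splits completely.
The question is whether the covering has good reduction.
Ihara proved that it does if $G$ is solvable,
and that it suffices in general to prove potentially good reduction.
Without any assumption on splitting,
potentially good reduction holds
if $G$ has a cyclic Sylow $p$-subgroup and
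$e$ is less than the number of conjugacy classes of elements of order $p$.
This is due to Raynaud \cite{Ra} when the Sylow subgroup has order $p$,
and to Obus \cite{Ob} in general.

In this paper, we answer the question in the negative, with $e=1$.
For a branched covering,
the position of the split point matters,
and there is an easy counterexample
if it is left unrestricted (cf.~Remark \ref{cheap}).
We therefore impose two further conditions:
all ramification indices are prime to $p$, and
the covering splits at the standard tangential base point at infinity.
These conditions allow us to pass to a Fermat curve of degree prime to $p$,
where there are no branch points.
We find that \eqref{spec} is not injective for such a curve.

More precisely, we show that
splitting imposes no condition on the reduction.
Our main result, Theorem \ref{main},
is a $p$-adic form of Belyi's theorem:
\begin{quote}
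\emph{A curve $Y$ over $K$ admits a three-point covering
$Y \to \mathbb{P}^1$ satisfying the two conditions above
if and only if $Y$ has a model over $K \cap \overline{\mathbb{Q}}$
and has a $K$-rational point.}
\end{quote}
In particular, every stable curve over $k$ is
the stable reduction of such a $Y$,
and the extension of $K$ needed for semi-stable reduction
can have degree divisible by any power of $p$.

The proof uses coverings with a single pole.
For these, splitting at the tangential base point is
a congruence condition on
the valuation of the leading coefficient.
We recall this in Section \ref{prel},
together with the passage to Fermat curves.

In Section \ref{belyi},
we show that Belyi's theorem holds for polynomials
whose ramification indices, including the degree, are prime to $p$.
The two-step reduction and the polynomials $s^a (1-s)^b$
come from Belyi's first proof \cite{Be1}.
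The use of residues of a rational function as exponents
comes from his second proof \cite{Be2}.

In Section \ref{lead},
we construct polynomials over $\mathbb{Q}_p$
with two critical values
whose leading coefficient has as valuation
a prescribed non-zero multiple of the degree.
This is the main construction.
They are Shabat polynomials of trees of diameter four,
a class whose $p$-adic properties were studied by Zapponi \cite{Za}.
We place the roots on three $p$-adic circles,
solve the problem first with $p$-adic exponents,
and then approximate the exponents by positive rational numbers.

In Section \ref{split},
we compose the two constructions and deduce the results above.
In Section \ref{small},
we give an independent explicit example of degree $p^2+1$
with more than three branch points.

One variant is not decided here.
The split points that we exhibit on our three-point coverings
reduce to $\infty$.
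We do not know whether a three-point covering with bad reduction
can split at a point whose reduction is different from $0$, $1$ and $\infty$.
No such restriction is present in the results on proper curves,
or in the example of Section \ref{small}.

\subsection*{Notation}
We keep $p$, $k$, $K$ and $\mathcal{O}_K$ as above.
Let $K^{\mathrm{ac}}$ be an algebraic closure of $K$,
with the valuation $v$ normalized by $v(p)=1$.
Let $\overline{\mathbb{Q}}$ be the algebraic closure of
$\mathbb{Q}$ in $K^{\mathrm{ac}}$, and put
$K_0 =K \cap \overline{\mathbb{Q}}$.
This is a dense subfield of $K$.
If $n$ is prime to $p$,
then $K$ contains the $n$-th roots of unity,
and every unit of $\mathcal{O}_K$ is an $n$-th power.

A curve over a field of characteristic zero is assumed to be
smooth, projective and geometrically connected.
A covering is a finite morphism of curves.
It is Galois if the extension of function fields is Galois,
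so that its automorphisms are defined over the base field.
Ramification indices are taken over an algebraic closure.
We identify a non-constant function $f$ on a curve
with a covering of $\mathbb{P}^1$,
and write $B(f)$ for the set of its branch points other than $\infty$.
For a non-constant polynomial $g$, we have
\[
 B(g \circ f)=g(B(f)) \cup B(g).
\]

\section{Preliminaries}\label{prel}
\subsection{Splitting at the tangential base point}
Let $x$ be the coordinate of $\mathbb{P}^1$.
We choose compatible roots of $x$, and put
\[
 \mathcal{P}=\bigcup_{p \nmid n} K((x^{-1/n})).
\]

\begin{defn}
Let $f \colon Y \to X$ be a covering over $K$. \\
1.\ We say that $f$ is $p$-tame
if all its ramification indices are prime to $p$. \\
2.\ We say that $f$ splits at $P \in X(K)$
if $f^{-1}(P)$ consists of $\deg f$ distinct $K$-rational points. \\
3.\ Let $X=\mathbb{P}^1$.
We say that $f$ is a three-point covering if $B(f) \subset \{0,1\}$.
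We say that $f$ splits at $\vec{\infty}$
if there are $\deg f$ distinct $K(x)$-embeddings
$K(Y) \to \mathcal{P}$.
\end{defn}

We use the term $p$-tame over subfields of $K$ as well.
A composite of $p$-tame coverings is $p$-tame.
The degree of a $p$-tame polynomial is prime to $p$,
since it is the ramification index at $\infty$.

\begin{lem}\label{onepole}
Let $f \colon Y \to \mathbb{P}^1$ be a covering over $K$
of degree $d$ prime to $p$ which has a single pole $P \in Y(K)$.
Write $f=cz^{-d}+\cdots$, where $z$ is a local parameter at $P$.
If $d$ divides $v(c)$, then $f$ splits at $\vec{\infty}$.
Further, $f$ splits at $a^{-d}$ for every $a \in K^{\times}$
with $v(a)$ sufficiently large.
\end{lem}
\begin{proof}
By the assumption, $c$ is a $d$-th power in $K$.
Hence $f=w^{-d}$ for a uniformizer $w$ of $K[[z]]$.
The substitutions $w \mapsto \zeta x^{-1/d}$ with $\zeta^d=1$
give $d$ distinct embeddings of $K(Y)$ into $\mathcal{P}$.
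The series $w$ has a positive radius of convergence,
so it is an analytic coordinate on a neighborhood of $P$ in $Y(K)$.
The $d$ points $w=\zeta a$ lie over $a^{-d}$.
\end{proof}

\begin{rem}\label{cheap}
The polynomial $p^p (p-1)^{-(p-1)} s^{p-1}(1-s)$
is a three-point covering.
It has bad reduction as a covering,
because its ramification index at $\infty$ is $p$.
It splits at every $a \in K^{\times}$
such that $v(a)$ is large and congruent to $1$ modulo $p-1$.
These points correspond to the tangent vector
$p\,\partial/\partial x$ at $0$, which vanishes modulo $p$.
For this reason, and because it is not $p$-tame,
this example gives no information on \eqref{spec}.
\end{rem}

\subsection{Coverings of Fermat curves}
Let $N \geq 4$ be prime to $p$.
We write $F_N$ for the Fermat curve over $K$
with affine equation $\xi^N+\eta^N=1$.
It has good reduction.
We take $\varepsilon \in K$ with $\varepsilon^N=-1$,
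and embed $K(F_N)$ into $\mathcal{P}$ by
\[
 \xi \mapsto x^{1/N}, \quad
 \eta \mapsto \varepsilon x^{1/N}(1-x^{-1})^{1/N}.
\]
The valuation of $\mathcal{P}$ determines a point
$P_{\infty} \in F_N(K)$.

\begin{lem}\label{fermat}
Let $f \colon Y \to \mathbb{P}^1$ be a $p$-tame three-point covering
over $K$ which splits at $\vec{\infty}$. \\
1.\ The Galois closure of $f$ is geometrically connected over $K$.
It is a $p$-tame three-point covering
which splits at $\vec{\infty}$ and at every point where $f$ splits. \\
2.\ Assume that $N$ is divisible by all ramification indices of $f$.
Then there is an \'etale Galois covering $Z \to F_N$ over $K$
which splits at $P_{\infty}$, and a covering $Z \to Y$.
\end{lem}
\begin{proof}
The Galois closure of $K(Y)/K(x)$ is
the compositum $M$ of the images of all the embeddings
$K(Y) \to \mathcal{P}$.
Since $K$ is algebraically closed in $\mathcal{P}$,
it is the function field of a curve over $K$.
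Its ramification index over a point is
the least common multiple of those of $f$,
and a place which splits completely in a field extension
does so in its Galois closure.
This proves the first assertion.

Let $Z$ be the curve whose function field is
$M \cdot K(F_N) \subset \mathcal{P}$.
It is a Galois covering of $F_N$, and it covers $Y$.
The map $\xi^N \colon F_N \to \mathbb{P}^1$
has ramification index $N$ at every point over $0$, $1$ and $\infty$.
Hence $Z \to F_N$ is \'etale by Abhyankar's lemma.
The valuation of $\mathcal{P}$ gives a $K$-rational point of $Z$
over $P_{\infty}$.
Its translates by the Galois group fill the fiber.
\end{proof}

\section{Belyi's theorem with ramification prime to $p$}\label{belyi}
In this section, we construct $p$-tame three-point coverings
with a single pole.
We pay no attention to the leading coefficient yet.

\subsection{Reduction to rational branch points}
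\begin{lem}\label{start}
Let $Y_0$ be a curve over $K_0$, and let $P \in Y_0(K_0)$.
There is a $p$-tame covering $f_0 \colon Y_0 \to \mathbb{P}^1$
over $K_0$ whose only pole is $P$.
\end{lem}
\begin{proof}
Let $g$ be the genus of $Y_0$.
We take $d \geq 2g+2$ prime to $p$, and put
$V=H^0(Y_0,\mathcal{O}(dP))$.
Let $Q \neq P$ be a $\overline{\mathbb{Q}}$-valued point.
By the Riemann-Roch theorem, the map
$V \otimes \overline{\mathbb{Q}} \to \mathcal{O}_Q/\mathfrak{m}_Q^3$
is surjective.
Hence the condition $f-f(Q) \in \mathfrak{m}_Q^3$
defines a subspace of codimension two.
As $Q$ varies, these subspaces stay in a proper Zariski closed subset.
We choose $f_0 \in V$ outside this subset
with a pole of order exactly $d$.
Its ramification indices are $d$ at $P$, and at most $2$ elsewhere.
\end{proof}

\begin{lem}\label{rational}
For a finite set $S \subset \overline{\mathbb{Q}}$,
there is a $p$-tame polynomial $g \in \mathbb{Q}[s]$
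such that $g(S) \cup B(g) \subset \mathbb{Q}$.
\end{lem}
\begin{proof}
We may assume that $S$ is stable under
$\Gal (\overline{\mathbb{Q}}/\mathbb{Q})$.
Let $n$ be the number of irrational elements of $S$,
and assume $n>0$.
By induction, it suffices to find a $p$-tame $g \in \mathbb{Q}[s]$
such that $g(S) \cup B(g)$ has fewer than $n$ irrational elements.

Let $H \in \mathbb{Q}[s]$ be the monic polynomial of degree $n$
which vanishes at the irrational elements of $S$.
We choose $a \in \{1,2\}$ with $p \nmid n+a$, and put
\[
 \Phi (s)=s+a\frac{H(s)}{H'(s)}.
\]
This function is not constant, since it has a pole at $\infty$.
We can therefore choose $z \in \mathbb{Q}$ such that
$H'(z) \neq 0$ and $\lambda=\Phi(z)$ is not a branch point of $\Phi$.
We put $g=(s-\lambda)^a H$. Then
\[
 g'=(s-\lambda)^{a-1}R, \quad
 R=aH+(s-\lambda)H'=(\Phi-\lambda)H'.
\]
The polynomial $R$ has degree $n$ and is prime to $H'$.
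Hence its roots are simple by the choice of $\lambda$.
They are different from $\lambda$, because $H(\lambda) \neq 0$.
Thus the ramification indices of $g$ are $n+a$ at $\infty$
and at most $2$ elsewhere, and $g$ is $p$-tame.
We have $g(S) \subset \mathbb{Q}$.
Since the root $z$ of $R$ is rational,
$B(g)$ has at most $n-1$ irrational elements.
\end{proof}

\subsection{Reduction to two branch points}
\begin{lem}\label{three}
For a set $S \subset \mathbb{Q}$ with three elements,
there is a $p$-tame polynomial $g \in \mathbb{Q}[s]$
such that $g(S) \cup B(g) \subset \{0,1\}$.
\end{lem}
\begin{proof}
First, we assume that the three differences of elements of $S$
have the same valuation.
After an affine transformation over $\mathbb{Q}$,
we have $S=\{0,\lambda,1\}$ with $\lambda=a/(a+b)$,
where $a$ and $b$ are coprime positive integers.
Since $v(\lambda)=v(1-\lambda)=0$,
the integers $a$, $b$ and $a+b$ are prime to $p$.
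The polynomial
\[
 g=\frac{s^a(1-s)^b}{\lambda^a(1-\lambda)^b}
\]
has ramification indices $a$, $b$, $2$ and $a+b$
at $0$, $1$, $\lambda$ and $\infty$, and is unramified elsewhere.
It has the required property.

Next, we reduce the remaining case to this one.
After an affine transformation, we have
$S=\{0,\mu,1\}$ with $v(\mu)>0$.
Applying the $p$-tame polynomial $s^2$,
we replace $S$ by the set of the three points
\[
 \lambda_1=0, \quad \lambda_2=\mu^2, \quad \lambda_3=1.
\]
For $z_1,z_2 \in \mathbb{Q}$, we write
\begin{equation}\label{pf3}
 \frac{(s-z_1)(s-z_2)}{s(s-\mu^2)(s-1)}
 =\sum_{j=1}^3 \frac{w_j}{s-\lambda_j}.
\end{equation}
Then $w_1+w_2+w_3=1$ and
\[
 w_1=\frac{z_1z_2}{\mu^2}, \quad
 w_2=\frac{(\mu^2-z_1)(\mu^2-z_2)}{\mu^2(\mu^2-1)}, \quad
 w_3=\frac{(1-z_1)(1-z_2)}{1-\mu^2}.
\]
By weak approximation at the places $\infty$, $p$ and $2$,
we can choose $z_1$ and $z_2$ as follows:
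\begin{itemize}
\item
Each of the two bounded components of
$\mathbb{R} \setminus \{\lambda_1,\lambda_2,\lambda_3\}$
contains one of $z_1$ and $z_2$.
Then all $w_j$ are positive.
\item
We have $z_1/\mu \equiv 1$ and $z_2/\mu \equiv -1$ modulo $p$.
Then all $w_j$ are $p$-adic units.
\item
In $\mathbb{Q}_2$, the pair $(z_1,z_2)$ is so close to $(\mu^2,1)$ that
$w_2,w_3 \in 2\mathbb{Z}_2$.
Then $w_1 \in \mathbb{Z}_2^{\times}$.
\end{itemize}
Let $D$ be the least common denominator of the $w_j$,
and put $m_j=Dw_j$.
The positive integers $D$ and $m_j$ are prime to $p$,
and $m_1+m_2$ is odd.
We put
\[
 h=\prod_{j=1}^3 (s-\lambda_j)^{m_j}.
\]
It has degree $D$, and $h'/h$ is $D$ times \eqref{pf3}.
Hence $h$ is $p$-tame, and
\[
 h(S) \cup B(h)=\{0,h(z_1),h(z_2)\}.
\]
Moreover, we have
\[
 \frac{h(z_1)}{h(z_2)}
 =\biggl(\frac{z_1}{z_2}\biggr)^{m_1}
 \biggl(\frac{z_1-\mu^2}{z_2-\mu^2}\biggr)^{m_2}
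 \biggl(\frac{z_1-1}{z_2-1}\biggr)^{m_3}
 \equiv (-1)^{m_1+m_2}=-1 \pmod{p}.
\]
Since $p$ is odd, the first case applies to $\{0,h(z_1),h(z_2)\}$.
\end{proof}

\begin{prop}\label{tamebelyi}
For a finite set $S \subset \overline{\mathbb{Q}}$,
there is a $p$-tame polynomial $g \in \mathbb{Q}[s]$
such that $g(S) \cup B(g) \subset \{0,1\}$.
\end{prop}
\begin{proof}
By Lemma \ref{rational}, we may assume that $S \subset \mathbb{Q}$.
If $|S| \leq 2$, an affine transformation suffices.
Otherwise, we apply Lemma \ref{three} to three elements of $S$.
For the resulting polynomial $g$, the set $g(S) \cup B(g)$
consists of at most $|S|-1$ rational numbers.
We conclude by induction.
\end{proof}

\section{Polynomials with a prescribed leading valuation}\label{lead}
Throughout this section,
$\kappa$ is a positive integer with $v(\kappa)=1$.
We construct a $p$-tame three-point polynomial
whose leading coefficient has valuation $-\kappa$ times its degree.

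\subsection{A solution with $p$-adic exponents}
For distinct elements
$\lambda_1,\ldots,\lambda_n \in \mathbb{Q}_p^{\times}$, we put
\begin{equation}\label{weights}
 w_j=\frac{\lambda_j^{n-1}}{\prod_{l \neq j}(\lambda_j-\lambda_l)},
 \quad \textrm{so that} \quad
 \frac{s^{n-1}}{\prod_{j}(s-\lambda_j)}=\sum_{j=1}^n \frac{w_j}{s-\lambda_j}.
\end{equation}
Expanding at $s=\infty$ and at $s=0$, we obtain
\begin{equation}\label{moments}
 \sum_{j=1}^n w_j=1, \qquad
 \sum_{j=1}^n w_j\lambda_j^{-i}=0 \quad \textrm{for $1 \leq i \leq n-1$}.
\end{equation}

\begin{lem}\label{padic}
There are an integer $n$ prime to $p$ and distinct elements
$\lambda_1,\ldots,\lambda_n \in \mathbb{Q}_p^{\times}$ such that
\[
 \lambda_1=1, \quad v(\lambda_n)>\kappa, \quad
 w_1,\ldots,w_n \in \mathbb{Z}_p^{\times}, \quad
 \sum_{j=1}^n v(\lambda_j)w_j=\kappa.
\]
\end{lem}
\begin{proof}
We put
\[
 b=
 \begin{cases}
 2 &\quad \textrm{if $p \neq 5$,}\\
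 3 &\quad \textrm{if $p=5$,}
 \end{cases}
\]
and $n=b+3$. Then $n$ is prime to $p$.
We take an even integer $L>\kappa$ with $L \equiv 1 \pmod{p^2}$,
and put
\[
 E=\frac{(b+2)L-2}{b-1}.
\]
This is an integer greater than $L$.
For $u \in \mathbb{Z}_p^{\times}$, we set
\[
 \lambda_1=1, \quad \lambda_2=pu, \quad \lambda_3=pu+p^2, \quad
 \lambda_{3+i}=p^L+ip^E \quad \textrm{for $1 \leq i \leq b$}.
\]
Their valuations are $0,1,1,L,\ldots,L$, and
\[
 v\Bigl(\prod_{l \neq j}(\lambda_j-\lambda_l)\Bigr)=
 \begin{cases}
 0 &\quad \textrm{if $j=1$,}\\
 2+b &\quad \textrm{if $j=2,3$,}\\
 2+(b-1)E &\quad \textrm{if $j \geq 4$.}
 \end{cases}
\]
In each case, this is equal to $(b+2)v(\lambda_j)=(n-1)v(\lambda_j)$.
Hence all $w_j$ are units.

It remains to choose $u$.
Let $A$ be the localization of the polynomial ring $\mathbb{Z}_p[u]$
at the polynomials whose reduction modulo $p$ is a non-zero monomial.
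Each difference $\lambda_j-\lambda_l$ is a power of $p$ times
such a polynomial.
By the computation above, each $w_j$ belongs to $A$
as a function of $u$.
We have
\[
 w_1=\prod_{l \geq 2}(1-\lambda_l)^{-1} \equiv 1+2pu \pmod{p^2A}.
\]
By \eqref{moments} and $L \equiv 1 \pmod{p^2}$, it follows that
\[
 \Psi(u):=\sum_{j=1}^n v(\lambda_j)w_j
 =1-w_1+(L-1)\sum_{j \geq 4}w_j \equiv -2pu \pmod{p^2A}.
\]
Thus $(\Psi(u)-\kappa)/p$ is an element of $A$
whose reduction is $-2u-\kappa/p$.
This reduction has a simple root in $\mathbb{F}_p^{\times}$.
By Hensel's lemma, there is $u \in \mathbb{Z}_p^{\times}$
with $\Psi(u)=\kappa$.
\end{proof}

\subsection{Approximation by positive exponents}
\begin{prop}\label{gadget}
There is a $p$-tame polynomial $h \in \mathbb{Q}_p[s]$ such that
\[
 h(0)=1, \quad h(1)=0, \quad B(h) \subset \{0,1\},
\]
and the leading coefficient of $h$ has valuation $-\kappa \deg h$.
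\end{prop}
\begin{proof}
We take $n$, $\lambda_j$ and $w=(w_j)$ as in Lemma \ref{padic},
and put $v_j=v(\lambda_j)$.
For $w' \in \mathbb{Q}_p^n$, we consider the equations
\begin{equation}\label{system}
 w'_1+\sum_{j=2}^n w'_jx_j^i=0 \quad \textrm{for $1 \leq i \leq n-1$}
\end{equation}
in the unknowns $x_2,\ldots,x_n$.
By \eqref{moments}, they have the solution $x_j=\lambda_j^{-1}$
if $w'=w$.
At this solution, the Jacobian matrix $(iw_jx_j^{i-1})_{i,j}$
is invertible over $\mathbb{Q}_p$,
because it is a Vandermonde matrix up to
non-zero scalings of the rows and the columns.
By the implicit function theorem,
there is a neighborhood $U \subset (\mathbb{Z}_p^{\times})^n$ of $w$
with the following property.
For every $w' \in U$, there are distinct elements
$\lambda'_1=1,\lambda'_2,\ldots,\lambda'_n$ of $\mathbb{Q}_p^{\times}$
such that $v(\lambda'_j)=v_j$ and
$x_j=1/\lambda'_j$ solves \eqref{system}.

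Let $\Lambda \subset \mathbb{A}^n_{\mathbb{Q}}$ be
the affine subspace defined by
\[
 \sum_{j=1}^n w'_j=1, \quad \sum_{j=1}^n v_jw'_j=\kappa.
\]
We have $w \in \Lambda(\mathbb{Q}_p)$.
Since $v_1=0<\kappa<v_n$,
there is a point of $\Lambda(\mathbb{R})$
all of whose coordinates are positive.
By weak approximation, we find
$w' \in \Lambda(\mathbb{Q}) \cap U$ with positive coordinates.
Let $D$ be the least common denominator of the $w'_j$,
and put $m_j=Dw'_j$.
Then $D$ and the $m_j$ are positive integers prime to $p$.
We define
\[
 h=\prod_{j=1}^n \biggl(1-\frac{s}{\lambda'_j}\biggr)^{m_j}.
\]
We have $\deg h=D$, $h(0)=1$ and $h(1)=0$.
The valuation of the leading coefficient is
$-\sum_j m_jv_j=-\kappa D$.

By \eqref{system}, the function
$h'/h=\sum_j m_j/(s-\lambda'_j)$
vanishes to order at least $n-1$ at $s=0$.
Its numerator has degree $n-1$ and leading coefficient $D$. Hence
\[
 \frac{h'}{h}=\frac{Ds^{n-1}}{\prod_j (s-\lambda'_j)}.
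\]
Therefore $h$ has ramification indices $n$ at $0$,
$m_j$ at $\lambda'_j$ and $D$ at $\infty$,
and is unramified elsewhere.
This shows that $h$ is $p$-tame and $B(h) \subset \{0,1\}$.
\end{proof}

\begin{rem}
If we do not ask for $p$-tameness at the roots,
three roots suffice.
For $\kappa=p$, put
\[
 (m_1,m_2,m_3)=(p^{2p}-p+1,\ p,\ p^{2p+1}).
\]
By Hensel's lemma, the equations
$m_1+\alpha+p^p\beta=0$ and $pm_1+\alpha^2+\beta^2=0$
have a solution in units of $\mathcal{O}_K$. Then
\[
 (1-s)^{m_1}(1-p^{-1}\alpha s)^{m_2}(1-p^{-p-1}\beta s)^{m_3}
\]
is a three-point covering of degree $D=(p+1)p^{2p}+1$,
and its leading coefficient has valuation $-pD$.
Hence it splits at $\vec{\infty}$.
For $p=3$, the exponents are $727$, $3$ and $2187$.
\end{rem}

\section{Split coverings and their reductions}\label{split}
\subsection{Curves admitting a split three-point covering}
\begin{thm}\label{main}
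For a curve $Y$ over $K$, the following are equivalent:
\begin{enumerate}
\item[(1)]
The curve $Y$ has a model over $K_0$, and $Y(K) \neq \emptyset$.
\item[(2)]
There is a $p$-tame three-point covering
$f \colon Y \to \mathbb{P}^1$ over $K$ which splits at $\vec{\infty}$
and at infinitely many points of $\mathbb{P}^1(K)$.
\item[(3)]
There is a three-point covering $Y \to \mathbb{P}^1$ over $K$
which splits at $\vec{\infty}$.
\end{enumerate}
\end{thm}
\begin{proof}
We assume (1), and let $Y_0$ be a model over $K_0$.
First, we note that $Y_0(K_0) \neq \emptyset$.
Indeed, suppose that a point of $Y(K)$ is not algebraic over $K_0$.
Any non-constant function on $Y_0$ is regular and \'etale at this point.
We approximate its value by an element of $K_0$
and apply the implicit function theorem.
This gives a $K$-rational point which is algebraic over $K_0$,
and hence is $K_0$-rational.

We take $P \in Y_0(K_0)$ and $f_0$ as in Lemma \ref{start}.
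Let $g$ be the polynomial given by Proposition \ref{tamebelyi}
for $S=B(f_0)$.
Then $f_1=g \circ f_0$ is a $p$-tame three-point covering
whose only pole is $P$.
We write
\[
 f_1=cz^{-d}+\cdots
\]
in terms of a local parameter $z$ at $P$.
Since $d$ is prime to $p$,
there is a positive integer $\kappa$ such that
\[
 \kappa \equiv v(c) \pmod{d}, \quad \kappa \equiv p \pmod{p^2}.
\]
Let $h$ be the polynomial given by Proposition \ref{gadget}
for this $\kappa$, and let $D=\deg h$.
We put $f=h \circ f_1$.
It is $p$-tame, and
\[
 B(f) \subset h(\{0,1\}) \cup B(h) \subset \{0,1\}.
\]
Its only pole is $P$, and has order $dD$.
The leading coefficient at $P$ has valuation $D(v(c)-\kappa)$,
which is divisible by $dD$.
Hence (2) follows from Lemma \ref{onepole}.

Clearly (2) implies (3).
We assume (3), and regard $K(Y)$ as a subfield of
$K((x^{-1/n}))$ for some $n$.
The valuation of this field gives a $K$-rational point of $Y$.
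Let $M$ be the algebraic closure of $\mathbb{Q}(x)$ in
$K^{\mathrm{ac}}(Y)$.
In characteristic zero, the \'etale coverings of
$\mathbb{P}^1 \setminus \{0,1,\infty\}$
do not change under an extension of algebraically closed base fields
(cf.~\cite[Expos\'e XIII]{SGA1}).
Hence $M$ is the function field of a model of
$Y_{K^{\mathrm{ac}}}$ over $\overline{\mathbb{Q}}$.
It is contained in $\overline{\mathbb{Q}}((x^{-1/n}))$
and is stable under the action of $\Gal (K^{\mathrm{ac}}/K)$
on the coefficients.
This action has open stabilizers, and factors through the quotient
$\Gal (\overline{\mathbb{Q}}/K_0)$.
By Galois descent, the fixed field $M \cap K(Y)$
is the function field of a model of $Y$ over $K_0$.
\end{proof}

\begin{cor}\label{dominate}
Let $Y$ be a curve over $K$ which has a model over $K_0$
and a $K$-rational point. Then $Y$ is dominated over $K$ by \\
1.\ a $p$-tame three-point Galois covering of $\mathbb{P}^1$
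which splits at $\vec{\infty}$
and at infinitely many points of $\mathbb{P}^1(K)$, and \\
2.\ an \'etale Galois covering of $F_N$
which splits at $P_{\infty}$, for some $N \geq 4$ prime to $p$.
\end{cor}
\begin{proof}
We combine Theorem \ref{main} with Lemma \ref{fermat}.
\end{proof}

\subsection{Reductions}
We use the following facts from \cite[Expos\'e IX]{SGA7}.
Let $K'$ be a finite extension of $K$.
If a curve over $K'$ has good reduction, or semi-stable reduction,
then so does its Jacobian.
An abelian variety over $K'$ has good reduction,
or semi-stable reduction, if and only if
$\Gal (K^{\mathrm{ac}}/K')$ acts trivially, or unipotently,
on its $2$-adic Tate module.
In particular, for a covering $Z \to Y$,
both properties pass from $\Jac (Z)$ to $\Jac (Y)$.

\begin{thm}\label{ihara}
For every odd prime $p$, there are
a Galois covering $Z \to \mathbb{P}^1$ as in Corollary \ref{dominate}.1
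and an \'etale Galois covering $Z \to F_N$ as in Corollary \ref{dominate}.2
such that, in each case,
neither $Z$ nor $\Jac (Z)$ has potentially good reduction.
In particular, Ihara's question has a negative answer,
and the map \eqref{spec} is not injective for $(F_N,P_{\infty})$.
\end{thm}
\begin{proof}
We apply Corollary \ref{dominate} to the elliptic curve
$y^2=s(s-1)(s-p)$, which has multiplicative reduction.
For the last assertion,
the covering $Z \to F_N$ corresponds to a finite quotient of
$\pi_1(F_N)/N_{P_{\infty}}$.
If this quotient factored through the fundamental group of
the special fiber,
the covering would extend to an \'etale covering of
the smooth model of $F_N$, and $Z$ would have good reduction.
\end{proof}

\begin{prop}
1.\ Every stable curve $C$ over $k$ of genus at least two
is the special fiber of the stable model over $\mathcal{O}_K$
of a curve satisfying the conditions of Theorem \ref{main}. \\
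2.\ For every $m \geq 1$, there are $N$ prime to $p$ and
an \'etale Galois covering $Z \to F_N$ over $K$
which splits at $P_{\infty}$ and has the following property.
If $Z$ has semi-stable reduction over a finite extension $K'$ of $K$,
then $p^m$ divides $[K':K]$.
\end{prop}
\begin{proof}
The scheme $\mathcal{H}$ of tricanonically embedded stable curves
of a given genus is smooth over $\mathbb{Z}$,
and the smooth curves form a dense open subscheme,
by \cite[Section 1]{DM}.
We choose a point of $\mathcal{H}(k)$ representing $C$,
and an \'etale map from a neighborhood of it to
$\mathbb{A}^r_{\mathbb{Z}}$.
The lifts of this point to $\mathcal{O}_K$
correspond bijectively to the lifts of its image.
Among the latter, those with coordinates in $K_0$
are Zariski dense in $\mathbb{A}^r_K$.
Hence one of them gives a stable curve over $\mathcal{O}_K$
whose generic fiber $Y$ is smooth and is defined over $K_0$.
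A smooth point of $C$ lifts to a point of $Y(K)$.
This proves the first assertion.

For the second, we apply Corollary \ref{dominate}.2 to the curve
$Y$ defined by $y^2=s^{p^m}-p$,
which has a rational point at infinity.
If $Z$ has semi-stable reduction over $K'$, then
$\Gal (K^{\mathrm{ac}}/K')$ acts on the $2$-torsion points of
$\Jac (Y)$ through a $2$-group.
These points generate the splitting field of $s^{p^m}-p$.
Since this polynomial has odd degree, it has a root in $K'$.
It is irreducible over $K$, so $p^m$ divides $[K':K]$.
\end{proof}

\section{An example of degree $p^2+1$}\label{small}
The degrees of the coverings above are very large.
In this section, we give a small example on the projective line
in which the branch points and the split point
all have distinct reductions.
It is not $p$-tame.
We put $q=p^2$, and let $Y$ be the curve over $K$
with affine equation
\begin{equation}\label{example}
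 (y^q+t)(py+t)=p.
\end{equation}
This equation is absolutely irreducible, because
its discriminant $(y^q-py)^2+4p$ with respect to $t$ is not a square.
The covering $t \colon Y \to \mathbb{P}^1$ has degree $q+1$.

\begin{prop}
1.\ The set $B(t)$ consists of at most $3q-1$ units of $\mathcal{O}_K$,
which are distinct modulo $p$. \\
2.\ The covering splits at every point of $p\mathcal{O}_K$. \\
3.\ For every finite extension $K'$ of $K$,
the Gauss valuation of $K'(t)$ has an extension to $K'(Y)$
whose residue field extension is inseparable.
In particular, the covering does not have potentially good reduction.
\end{prop}
\begin{proof}
The leading coefficient of \eqref{example} with respect to $y$ is constant.
Hence a ramification point with $t \neq \infty$ is
a common solution of \eqref{example} and its derivative with respect to $y$.
In terms of $u=py+t$, these equations are
\begin{equation}\label{critical}
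 y^q-py+u-\frac{p}{u}=0, \quad y^{q-1}u^2=-1.
\end{equation}
The second equation gives $v(u)=-(q-1)v(y)/2$.
In the first equation,
$u$ is the only term of least valuation if $v(y)>0$,
and $y^q$ is the only such term if $v(y)<0$.
Hence $y$ and $u$ are units.
The reduction of \eqref{critical} is
\[
 u=-y^q, \quad y^{3q-1}=-1.
\]
It has $3q-1$ solutions, at each of which the Jacobian matrix
of \eqref{critical} is invertible modulo $p$.
Thus \eqref{critical} has exactly $3q-1$ solutions, all in $\mathcal{O}_K$.
Since $t \equiv -y^q \pmod{p}$ at these solutions,
we obtain the first assertion.

For $t=p\tau$ with $\tau \in \mathcal{O}_K$,
the equation \eqref{example} becomes $(y^q+p\tau)(y+\tau)=1$.
Its reduction
\[
 y^{q+1}+\tau y^q=1
\]
is one of Abhyankar's \'etale coverings of the affine line
(cf.~\cite{Ab}).
It has $q+1$ distinct roots in $k$,
because its derivative with respect to $y$ is $y^q$.
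Hensel's lemma gives the second assertion.

Finally, the reduction of \eqref{example} at the Gauss valuation is
$t(y^q+t)=0$.
Hence this valuation has an extension to $K'(Y)$
whose residue field contains a $q$-th root of $t$.
\end{proof}

\end{document}
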